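\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{{\bf B}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\iu}{\mathrm{i}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof that balls minimise\\ the Bogovskii constants of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gazzola, Grunau and Sperone proved that the Bogovskii constant of any order $m\ge0$ of a bounded Lipschitz domain
in $\R^n$ is at least $n$, and that it equals $n$ for balls. We give a short proof which uses no Stokes system,
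no Schur complement and no elliptic regularity. The lower bound follows from one integration by parts. In the ball we
solve the divergence equation by Euler's identity for homogeneous polynomials. The Fourier transform of this solution
obeys the sharp estimate on each sphere centred at the origin, so that the order $m$ plays no role. In particular, a
single right inverse of the divergence has the least possible norm for all orders at once.\par\noindent
{\bf Mathematics Subject Classification:} 35F05, 35A23, 42B10, 33C55.\par\noindent
{\bf Keywords and phrases:} divergence equation, higher-order Bogovskii constants, Fourier transform, spherical harmonics.
\end{abstract}

\tableofcontents

\section{Introduction}

How much gradient does a vector field need in order to have a prescribed divergence? On an interval the two notions
coincide. In the unit ball $\B\subset\R^n$, consider $u=(w,0,\ldots,0)$ with $w$ radial and zero on the boundary. The
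divergence sees only one of the $n$ partial derivatives of $w$, and therefore
$\int_\B|\nabla u|^2\,dx=n\int_\B(\nabla\cdot u)^2\,dx$. This factor $n$ turns out to be sufficient for all data in a
ball, while no smaller factor is sufficient in any bounded domain.

To be precise, let $\Omega\subset\R^n$ ($n\ge2$) be a bounded domain and let $m\ge0$ be an integer. We endow
$H^m_0(\Omega)$, where $H^0_0(\Omega)=L^2(\Omega)$, with the norm
$$
\|w\|_m\doteq\|\Delta^kw\|_{L^2(\Omega)}\quad\mbox{if }m=2k\,,\qquad
\|w\|_m\doteq\|\nabla\Delta^kw\|_{L^2(\Omega)}\quad\mbox{if }m=2k+1\,,
$$
and with the corresponding scalar product $(\cdot,\cdot)_m$. For vector fields, $\|u\|_m^2\doteq\sum_i\|u_i\|_m^2$.
Let $X_m(\Omega)$ be the space of functions in $H^m_0(\Omega)$ with zero mean. For $f\in X_m(\Omega)$ we consider the
{\bf divergence equation}
\begin{equation}\label{div}
\nabla\cdot u=f\quad\mbox{in }\Omega\,,\qquad u\in H^{m+1}_0(\Omega,\R^n)\,.
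\end{equation}
As in \cite[Definition 4.1]{GGS}, the {\bf Bogovskii constant of order $m$} is
\begin{equation}\label{CB}
C_B^{(m)}(\Omega)\doteq\sup_{\substack{f\in X_m(\Omega)\\ \|f\|_m=1}}\ \inf\Big\{\|u\|_{m+1}^2\,;\ u\mbox{ solves \eqref{div}}\Big\}\,,
\end{equation}
with $\inf\emptyset=\infty$. The classical Bogovskii (or Babu\v{s}ka--Aziz) constant corresponds to $m=0$.
The main result of Gazzola, Grunau \& Sperone \cite[Theorem 2.5, Corollary 3.1, Theorems 4.3 and 4.6]{GGS} is that
\begin{equation}\label{main}
C_B^{(m)}(\Omega)\ \ge\ n\ =\ C_B^{(m)}(\B)\qquad\mbox{for all $m\ge0$ and all bounded Lipschitz domains }\Omega\subset\R^n.
\end{equation}
Our purpose is to give a simpler proof of \eqref{main}.

Most of the work in \cite{GGS} goes into the inequality $C_B^{(m)}(\B)\le n$. There, the solution of \eqref{div} with least norm is
shown to solve a polyharmonic Stokes system. A higher-order Ne\v{c}as inequality identifies $1/C_B^{(m)}$ with the bottom
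of the spectrum of its Schur complement. This operator is then diagonalised on the polyharmonic part of $X_m(\B)$, by
computing iterated Laplacians and by proving completeness through elliptic regularity and an induction on boundary traces.

None of these steps is needed below. An upper bound for \eqref{CB} only asks for {\em some} good solution, and we
choose one that does not depend on $m$. If $P$ is a homogeneous polynomial of degree $d\ge1$ and $\phi$ is a test
function, Euler's identity $\xi\cdot\nabla P(\xi)=d\,P(\xi)$ shows that
\begin{equation}\label{idea}
u=\frac1d\,(\nabla P)(\partial)\phi\qquad\mbox{solves}\qquad\nabla\cdot u=P(\partial)\phi\,.
\end{equation}
All the boundary conditions hold because $u$ has compact support. If $\phi$ is radial, then so is its Fourier transform,
and comparing the norms of $u$ and $\nabla\cdot u$ amounts to comparing $\nabla P$ and $P$ on the unit sphere.

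In Section \ref{sec:prelim} we recall the textbook facts that we use. Theorem \ref{lower} gives the lower bound in
\eqref{main}, and Proposition \ref{criterion} recovers the non-minimality criteria which accompany it in \cite{GGS}.
Section \ref{sec:ball} deals with the ball: after two short lemmas, we prove the upper bound in Theorem \ref{upper}, with
the additional information that one linear operator serves all orders. The Appendix, which is not needed for the proofs,
compares this operator with the solution of least norm.

\par\medskip\noindent
\textbf{Historical and bibliographical notes.}

The solvability of \eqref{div} in Lipschitz domains, for every $m$, goes back to Bogovskii \cite{Bog}. Costabel \&
McIntosh \cite{CM} and Dur\'an \cite{Duran} estimated his integral operator by means of the Fourier transform, without
aiming at the exact value of \eqref{CB}. Schur complements of higher order were studied by Riedl \cite{Riedl}.

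For $m=0$, the value $n$ in the ball is classical. It was obtained by Horgan \& Payne \cite{HP} for $n=2$ and by Velte
\cite{Velte} for $n=3$, and it is implicit in Crouzeix \cite{Crouzeix} for any $n$; we take these attributions from the
detailed account in \cite[Section 1]{GGS}. Behind this value lie the eigenvalues $2+(n-2)/k$ of the Cosserat problem and its
eigenfields $(|x|^2-1)\nabla H$, with $H$ harmonic and homogeneous of degree $k$, see Simader \& von Wahl \cite{SvW}.
We borrow the use of gradients of harmonic polynomials from this theory and from its extension to $m\ge1$ in
\cite[Section 4.2]{GGS}. Applying harmonic polynomials in $\partial$ to radial functions is also an old device, which
underlies Hobson's formula \cite{Hobson} and the Bochner--Hecke identity \cite[Chapter IV]{SW}. What we have not found in
the literature is the use of \eqref{idea} for arbitrary data, and the resulting estimate \eqref{key} on each sphere of frequencies.

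The lower bound in \eqref{main} is proved in \cite{GGS} by taking as datum a partial derivative of the (polyharmonic)
torsion function and by checking the Euler--Lagrange equation of the inner problem in \eqref{CB}. For $m=0$,
Wheeler \cite{Wheeler} then combined the torsion function with linear data, and showed that balls are the only
minimisers. He quotes the value in the ball from \cite{GGS} and does not treat $m\ge1$. Our proof of Theorem \ref{lower} is a
shortened form of the one in \cite{GGS}: it keeps partial derivatives as data, but needs neither the torsion function nor
the Euler--Lagrange equation.

\section{The Bogovskii constants of a general domain}

\subsection{Preliminaries}\label{sec:prelim}

We extend functions in $H^m_0(\Omega)$ by zero and we denote by $\widehat w$ the unitary Fourier transform, so that
$\widehat{\partial_jw}=\iu\xi_j\widehat w$. By the Plancherel Theorem,
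\begin{equation}\label{planch}
\|w\|_m^2=\int_{\R^n}|\xi|^{2m}|\widehat w(\xi)|^2\,d\xi\qquad\forall w\in H^m_0(\Omega)\,,
\end{equation}
and consequently
\begin{equation}\label{sum}
\sum_{i=1}^n\|\partial_iw\|_m^2=\|w\|_{m+1}^2\qquad\forall w\in H^{m+1}_0(\Omega)\,.
\end{equation}
By the Poincar\'e inequality, $\|\cdot\|_m$ is equivalent to the usual norm of $H^m_0(\Omega)$.
Replacing $f(x)$ and $u(x)$ with $f((x-x_0)/R)$ and $R\,u((x-x_0)/R)$ preserves the equation in \eqref{div} and multiplies both
$\|f\|_m^2$ and $\|u\|_{m+1}^2$ by $R^{n-2m}$. Hence, all balls have the same constants.

Let $\mathcal H_k$ be the space of real harmonic polynomials on $\R^n$ which are homogeneous of degree $k$. We use
two elementary properties of these spaces.
\begin{itemize}
\item[(H1)] Every real homogeneous polynomial of degree $d$ has the form
$\sum_{0\le2\ell\le d}|\xi|^{2\ell}H_{d-2\ell}(\xi)$ with $H_k\in\mathcal H_k$.
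\item[(H2)] If $H\in\mathcal H_k$, then $-\Delta_{\Sph}H=k(k+n-2)H$ on the unit sphere $\Sph$. In particular, the spaces
$\mathcal H_k$ are mutually orthogonal in $L^2(\Sph)$.
\end{itemize}
For (H1) see \cite[Theorem 5.7]{ABR}, while (H2) is the equation $\Delta H=0$ in polar coordinates.

\subsection{The lower bound and a non-minimality criterion}

No regularity of $\partial\Omega$ is required in this subsection.

\begin{theorem}\label{lower}
Every bounded domain $\Omega\subset\R^n$ satisfies $C_B^{(m)}(\Omega)\ge n$ for all $m\ge0$.
\end{theorem}

\begin{proof}
We may assume that $C\doteq C_B^{(m)}(\Omega)$ is finite. Let $\tau\in(0,\infty)$ be the smallest constant such that
\begin{equation}\label{tau}
\Big(\int_\Omega w\,dx\Big)^2\le\tau\,\|w\|_{m+1}^2\qquad\forall w\in H^{m+1}_0(\Omega)\,.
\end{equation}
Take any $w\in H^{m+1}_0(\Omega)$ and any index $i$. Then $\partial_iw\in X_m(\Omega)$. If $u$ solves \eqref{div} with
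$f=\partial_iw$, we multiply the equation by $x_i$ and integrate by parts to get $\int_\Omega w\,dx=\int_\Omega u_i\,dx$.
Applying \eqref{tau} to $u_i$ and taking the infimum over $u$, we find
$$
\Big(\int_\Omega w\,dx\Big)^2\le\tau\,C\,\|\partial_iw\|_m^2\,.
$$
We average over $i$ and use \eqref{sum}: this gives \eqref{tau} with $\tau C/n$ in place of $\tau$. Since $\tau$ is
the smallest constant, $C\ge n$.
\end{proof}

Other functions of one variable may replace the multiplier $x_i$. This leads to the criteria of \cite{GGS} for strict
inequality, which are not needed for \eqref{main}.

\begin{proposition}\label{criterion}
Let $e\in\Sph$ and let $g\in L^2(\Omega)$ have the form $g(x)=\gamma(e\cdot x)$ with $\gamma:\R\to\R$ measurable. If the weak solution
$w\in H^{m+1}_0(\Omega)$ of $(-\Delta)^{m+1}w=g$ satisfies $n\|e\cdot\nabla w\|_m^2<\|w\|_{m+1}^2$, then $C_B^{(m)}(\Omega)>n$.
\end{proposition}

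\begin{proof}
Let $u$ solve \eqref{div} with $f=e\cdot\nabla w$. If $\gamma$ is bounded, we multiply the equation by the Lipschitz function
$\int_0^{e\cdot x}\gamma(t)\,dt$ and obtain $\int_\Omega g\,w\,dx=\int_\Omega g\,(e\cdot u)\,dx$. By truncation and dominated
convergence, this also holds for unbounded $\gamma$. In view of the equation for $w$, it means that
$\|w\|_{m+1}^2=(w,e\cdot u)_{m+1}$. Hence, every solution $u$ satisfies $\|u\|_{m+1}^2\ge\|w\|_{m+1}^2>n\|f\|_m^2$.
\end{proof}

The coordinate directions give the criterion in \cite[Theorem 4.3]{GGS} and the first criterion in \cite[Theorem 2.5]{GGS}.
The second one corresponds to $m=0$ and $e=(1,\ldots,1)/\sqrt n$, for which
$n|e\cdot\nabla w|^2=|\nabla w|^2+2\sum_{i<j}\partial_iw\,\partial_jw$.

\section{Balls as minimisers}\label{sec:ball}

\subsection{Derivatives of radial functions}

Let $\mathcal R\subset\mathcal C^\infty_c(\B)$ be the space of functions $\phi(x)=a(|x|^2)$, where $a\in\mathcal C^\infty(\R)$
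vanishes in a neighbourhood of $[1,\infty)$. For such $\phi$ we have
\begin{equation}\label{radial}
\Delta\phi\in\mathcal R\,,\qquad\quad x_i\phi=\partial_i\psi\quad\mbox{with}\quad\psi(x)\doteq\frac12\int_1^{|x|^2}a(t)\,dt\,,\quad\psi\in\mathcal R\,.
\end{equation}
We first check that it suffices to solve \eqref{div} for data as in \eqref{idea}, with $\phi\in\mathcal R$, and for their sums.

\begin{lemma}\label{dense}
The space $\mathcal F\doteq\operatorname{span}\{\partial^\alpha\phi\,;\ \phi\in\mathcal R,\ |\alpha|\ge1\}$ is dense in $X_m(\B)$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Clearly $\mathcal F\subset X_m(\B)$. For every polynomial $p$ and every $\phi\in\mathcal R$ we have $p\phi\in\mathcal R+\mathcal F$.
This follows by induction on the degree, since \eqref{radial} gives $x_ip\phi=\partial_i(p\psi)-(\partial_ip)\psi$.
In particular, $\partial_i(p\phi)\in\mathcal F$.

Given $\eta\in\mathcal C^\infty_c(\B)$, choose $\phi\in\mathcal R$ equal to $1$ on the support of $\eta$ and, by the Weierstrass Theorem,
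polynomials $p_k\to\eta$ in $\mathcal C^{m+1}(\overline\B)$. Then $\partial_i(p_k\phi)\to\partial_i\eta$ in $H^m_0(\B)$.
Thus, a continuous linear functional on $H^m_0(\B)$ which vanishes on $\mathcal F$ is a distribution with zero gradient in $\B$.
It is then a constant, so it vanishes on $X_m(\B)$. The Hahn--Banach Theorem concludes the proof.
\end{proof}

Next, we choose the polynomials. Let $P_1,P_2,\ldots$ be a list of the elements of $L^2(\Sph)$-orthonormal bases of
$\mathcal H_1,\mathcal H_2,\ldots$ Since Euler's identity is of no use for constants, we replace the missing harmonic of degree zero with
$P_0(\xi)\doteq|\Sph|^{-1/2}|\xi|^2$. Every $P_j$ is now homogeneous of some degree $d_j\ge1$, and we put
\begin{equation}\label{euler}
Q_j\doteq\frac{\nabla P_j}{d_j}\,,\qquad\mbox{so that}\qquad\xi\cdot Q_j(\xi)=P_j(\xi)\qquad(j\ge0)\,.
\end{equation}

\begin{lemma}\label{sphere}
There are numbers $\lambda_j\le n$ such that
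$$
\int_{\Sph}P_jP_k\,d\omega=\delta_{jk}\,,\qquad\int_{\Sph}Q_j\cdot Q_k\,d\omega=\lambda_j\,\delta_{jk}\qquad\forall j,k\ge0\,.
$$
\end{lemma}

\begin{proof}
By (H2), the first identity holds and $-\Delta_{\Sph}P_j=\mu_jP_j$, where $\mu_0=0$ and $\mu_j=d_j(d_j+n-2)$ for $j\ge1$.
At $\omega\in\Sph$ we split the gradient into its normal and tangential parts, $\nabla P_j=d_jP_j\,\omega+\nabla_{\Sph}P_j$.
An integration by parts on the sphere gives
$\int_{\Sph}\nabla P_j\cdot\nabla P_k\,d\omega=(d_j^2+\mu_j)\,\delta_{jk}$.
Hence, $\lambda_0=1$ and $\lambda_j=2+(n-2)/d_j\le n$ for $j\ge1$.
\end{proof}

\subsection{One solution for all orders}

We can now prove the upper bound.

\begin{theorem}\label{upper}
There exists a linear operator $\mathcal T:X_0(\B)\to H^1_0(\B,\R^n)$ such that, for all $m\ge0$ and all $f\in X_m(\B)$,
\begin{equation}\label{T}
\mathcal Tf\in H^{m+1}_0(\B,\R^n)\,,\qquad\nabla\cdot\mathcal Tf=f\,,\qquad\|\mathcal Tf\|_{m+1}^2\le n\,\|f\|_m^2\,.
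\end{equation}
\end{theorem}

\begin{proof}
By (H1), each monomial $\xi^\alpha$ with $|\alpha|\ge1$ is a linear combination of the polynomials $|\xi|^{2\ell}P_j(\xi)$, $j,\ell\ge0$.
Since $\Delta^\ell$ maps $\mathcal R$ into itself, any $f\in\mathcal F$ is therefore a finite sum
\begin{equation}\label{fu}
f=\sum_jP_j(\partial)\phi_j\quad\mbox{with }\phi_j\in\mathcal R\,,\qquad\mbox{and we put}\qquad u\doteq\sum_jQ_j(\partial)\phi_j\,.
\end{equation}
Then $u\in\mathcal C^\infty_c(\B,\R^n)$ and, by \eqref{euler}, $\nabla\cdot u=f$.

Let $r>0$ and $\omega\in\Sph$. Since $\widehat\phi_j$ is radial, the number $c_j(r)\doteq(\iu r)^{d_j}\widehat\phi_j(r\omega)$ does not
depend on $\omega$. As $P_j$ and $Q_j$ are homogeneous of degrees $d_j$ and $d_j-1$, we have
$$
\widehat f(r\omega)=\sum_jc_j(r)P_j(\omega)\,,\qquad\iu r\,\widehat u(r\omega)=\sum_jc_j(r)Q_j(\omega)\,.
$$
Lemma \ref{sphere} then yields
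\begin{equation}\label{key}
r^2\int_{\Sph}|\widehat u(r\omega)|^2\,d\omega=\sum_j\lambda_j|c_j(r)|^2\le n\sum_j|c_j(r)|^2=n\int_{\Sph}|\widehat f(r\omega)|^2\,d\omega\,.
\end{equation}
We multiply by $r^{2m+n-1}$ and integrate over $r>0$. By \eqref{planch}, we obtain $\|u\|_{m+1}^2\le n\|f\|_m^2$ for all $m$.

Applied to the difference of two representations of the same $f$, this estimate shows that $u$ depends only on $f$. Hence,
$\mathcal Tf\doteq u$ defines a linear operator on $\mathcal F$ satisfying \eqref{T}. By Lemma \ref{dense}, it extends by continuity to
each $X_m(\B)$, and \eqref{T} is preserved. All these extensions are restrictions of the one for $m=0$, because the embeddings
$X_m(\B)\subset X_0(\B)$ and $H^{m+1}_0(\B)\subset H^1_0(\B)$ are continuous.
\end{proof}

Theorem \ref{upper} gives $C_B^{(m)}(\B)\le n$. Together with Theorem \ref{lower}, it proves \eqref{main}:

\begin{corollary}
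For all $n\ge2$, all $m\ge0$ and every bounded domain $\Omega\subset\R^n$, one has
$$C_B^{(m)}(\Omega)\ge n=C_B^{(m)}(\B)\,.$$
\end{corollary}

\begin{remark}
In $\B$ the supremum in \eqref{CB} is attained. Indeed, for $w=(1-|x|^2)^{m+1}$ the function $(-\Delta)^{m+1}w$ is constant.
By the proof of Proposition \ref{criterion}, every solution of \eqref{div} with $f=\partial_1w$ satisfies
$\|u\|_{m+1}^2\ge\|w\|_{m+1}^2$, and the right hand side equals $n\|f\|_m^2$ by \eqref{sum} and symmetry.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{lower} and \ref{upper} also cover real orders $m\ge0$. One takes \eqref{planch} as the
definition of the norm, replaces $H^m_0(\Omega)$ with the closure of $\mathcal C^\infty_c(\Omega)$ in $H^m(\R^n)$, and applies the
Weierstrass Theorem in $\mathcal C^{\lceil m\rceil+1}(\overline\B)$.
\end{remark}

\appendix

\section{Examples}

Hobson's formula states that $H(\partial)\big[a(|x|^2)\big]=2^ka^{(k)}(|x|^2)H(x)$ for $H\in\mathcal H_k$; it follows from
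\eqref{idea} by induction on $k$. Applying it to $H$ and to the components of $\nabla H$, we see from \eqref{fu} that
\begin{equation}\label{explicit}
\mathcal T\big(b'(|x|^2)\,H\big)=\frac{b(|x|^2)}{2k}\,\nabla H\qquad\forall H\in\mathcal H_k\,,\ k\ge1\,,
\end{equation}
whenever $b(|x|^2)\in\mathcal R$. Approximating $b'$ in $L^2(0,1)$ extends \eqref{explicit} to all $b\in\mathcal C^1([0,1])$ with $b(1)=0$.

\begin{example}
For $b(t)=(1-t)^{m+1}$, the right hand side of \eqref{explicit} is a multiple of $(1-|x|^2)^{m+1}\nabla H$. These are the
Cosserat eigenfields if $m=0$, and the fields used in \cite[Section 4.2]{GGS} if $m\ge1$. Thus, the families which
\cite{GGS} attaches to the different orders all come from the same operator $\mathcal T$.
\end{example}

\begin{example}
Let $m=0$ and $f(x)=|x|^2x_1$. Then \eqref{explicit} gives $\mathcal Tf=\frac14(|x|^4-1)e_1$, so that $\|\mathcal Tf\|_1^2=n\|f\|_0^2$.
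It is shown in \cite[Appendix A.1]{GGS} that the solution of least norm is a different and more complicated field. Hence,
$\mathcal T$ does not solve the inner problem in \eqref{CB} for each datum, although its operator norm is the least possible.
\end{example}

\end{document}
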